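# Convergence of wave function monitoring in anharmonic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum particle moves in a known potential while its position is measured continuously, and an arbitrary guess of its wave function is updated with the data. We prove that the guess converges to the true wave function with probability one, for every initial state, every initial guess and every measurement strength. For smooth potentials of bounded curvature, in any dimension, the convergence is exponential, at a rate independent of both initial states. We also prove convergence for a class of quartic potentials. It contains the double well, the Mexican hat and the Hénon–Heiles potential, for which Konrad, Rothe, Petruccione and Diósi found convergence numerically.

An observer who tracks a system through noisy data has to begin with a guess, and the tracking is useful only if the error of that guess is forgotten. For a quantum system the update rule is given by the theory of continuous measurement [1]. Konrad, Rothe, Petruccione and Diósi [2] applied it to a particle whose position alone is recorded. In their simulations, a wrong initial wave function approached the true one in three quartic potentials, one of them classically chaotic.

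The mean overlap of estimate and state does not decrease [3,4], and convergence was argued from this in [3]. Van Handel [5] proved stability of quantum filters under observability and absolute continuity assumptions. In finite dimensions, trajectories purify unless there is a "dark" subspace, within which the data distinguish no states [6]. Convergence is then exponential [7,8], provided the support of the initial estimate contains that of the true state. A wrong pure guess violates this proviso. In infinite dimensions, moreover, the absence of dark subspaces is not enough: Girotti and Vitale [9] showed that a trajectory can escape to infinity through ever darker subspaces. This danger is present here, because position measurement heats the particle without bound. The rigorous convergence results we know for this measurement rest on the explicit Gaussian solutions available for vanishing or quadratic potentials [10,11].

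Below we describe the measurement and the estimate, state two convergence theorems, and apply them to the examples of [2]. The proofs follow in Secs. IV and V.

## I. Monitoring the position

Let $H=\frac12|p|^2+V(q)$ on $L^2(\mathbb R^d)$, with $\hbar=m=1$, and write $Z=(q,p)$. All coordinates are measured with strength $\gamma>0$ and unit efficiency. The integrated signal obeys $dQ=\langle q\rangle dt+\gamma^{-1/2}dW$. By rescaling length and time we take $\gamma=4$, and we put $Y=2Q$.

We use the linear form of the stochastic Schrödinger equation,

$$d\phi=\Big(-iH-\tfrac12\sum_jL_j^2\Big)\phi\,dt+\sum_jL_j\phi\,dY_j,\qquad L=q. \tag{1}$$

Its solution with initial value $\psi$ is denoted by $U_t\psi$. The symbol $\mathbb E$ means expectation under the Wiener measure $\mathbb Q$. For a unit vector $\psi$, the physical law $\mathbb P_\psi$ of the record has density $\|U_t\psi\|^2$ with respect to $\mathbb Q$ up to time $t$. The wave function is $\psi_t=U_t\psi/\|U_t\psi\|$.

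## II. Monitoring the wave function

The estimate of [2] starts from a unit vector $\psi^e$ and is driven by the same record: $\psi^e_t=U_t\psi^e/\|U_t\psi^e\|$. Its fidelity is $F_t=|\langle\psi_t,\psi_t^e\rangle|$. In terms of the area $\Delta(u,v)=(\|u\|^2\|v\|^2-|\langle u,v\rangle|^2)^{1/2}$,

$$\sqrt{1-F_t^2}=\frac{\Delta(U_t\psi,U_t\psi^e)}{\|U_t\psi\|^2}\cdot\frac{\|U_t\psi\|}{\|U_t\psi^e\|}. \tag{2}$$

We shall show that the second factor stays bounded, because even an infinite record never excludes a guess with certainty. To treat the first factor, we take from Benoist, Fraas, Pautrat and Pellegrini [7] the idea of following mean areas. For a two-dimensional subspace $\Pi$ (a *plane*) with orthonormal basis $e_1,e_2$, put

$$\kappa_t(\Pi)=\mathbb E\,\Delta(U_te_1,U_te_2)\le1 .$$

This does not depend on the basis. The main task is to prove that $\kappa_t(\Pi)\to0$.

## III. Convergence theorems

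**Theorem 1.** Let $d$ be arbitrary and let $V$ be smooth, with bounded derivatives of every order $\ge2$. There is $\lambda>0$, depending only on $d$, $\gamma$ and $K=\sup\|V''\|$, such that for all unit vectors $\psi,\psi^e$,

$$\limsup_{t\to\infty}\frac1t\log(1-F_t)\le-\lambda\qquad\mathbb P_\psi\text{-almost surely}.$$

This covers periodic lattices, smooth barriers, and harmonic traps with smooth bounded perturbations of any size. No confinement is required.

**Theorem 2.** Suppose that either

- (a) $d=2$ and $V=A|q|^4+{}$(a real polynomial of degree $\le3$), with $A>0$; or
- (b) $d$ is arbitrary and $V=\sum_j(A_jq_j^4+B_jq_j^3)+{}$(a real polynomial of degree $\le2$), with all $A_j>0$.

Then for every $\gamma>0$ and all unit vectors $\psi,\psi^e$, we have $F_t\to1$ $\mathbb P_\psi$-almost surely.

The double well belongs to (b), as does any finite network of linearly coupled quartic oscillators. The Mexican hat belongs to (a). So does the Hénon–Heiles potential $A[r^4+ar^2+br^3\cos3\varphi]$ of [2], for all $a$ and $b$, since $r^3\cos3\varphi=q_1^3-3q_1q_2^2$.

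The recovery after a momentum kick seen in [2] also follows. After finitely many unrecorded kicks, apply the theorems to the state and the estimate at the time of the last one.

## IV. The Itô method

Throughout, $V$ is as in Theorem 1 or 2. The letters $c,C$ denote positive constants that may change from line to line.

### A. Linear equations

We also use (1) with other, time-dependent, symmetric operators $L_j$. The following result of Fagnola and Mora [12, Sec. 2.1] provides solutions. Let $\mathcal C\ge1$ be self-adjoint, let the coefficients of (1) be $\mathcal C$-bounded, and suppose that

$$i[H,\mathcal C^2]-\tfrac12\textstyle\sum_j[L_j,[L_j,\mathcal C^2]]\le\alpha\,\mathcal C^2$$

on a core of $\mathcal C^2$. Then (1) has a unique solution in the domain of $\mathcal C$, its squared norm is a martingale, and

$$\mathbb E\|\mathcal CU_tu\|^2\le(1+\alpha t)e^{\alpha t}\|\mathcal Cu\|^2. \tag{3}$$

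The same holds with $iL_j$ as the noise coefficient.

For Theorem 1 we take for $\mathcal C$ any power of $\Lambda_z=1+|Z-z|^2$, where $z\in\mathbb R^{2d}$. For Theorem 2 we take any power of $H+\text{const}$. In both cases the commutators have at most the order of $\mathcal C^2$. If $H=0$ and the Weyl symbols of the $L_j$ have bounded derivatives of every order $\ge1$, then (3) holds for $\mathcal C=\Lambda_z^m$, with $\alpha$ depending only on $m$ and those bounds.

Schwartz data therefore have all moments, which justifies the Itô calculations below. The isometry $U_t:L^2(\mathbb R^d)\to L^2(\mathbb Q;L^2(\mathbb R^d))$ extends to general data by continuity.

Let $U,U'$ have the same $H$ and observables $L,L'$. Differentiating $\mathbb E\langle U_tu,U_t'u\rangle$ gives, for $\|u\|=1$,

$$\mathbb E\|U_tu-U'_tu\|^2\le\sum_j\int_0^t\big(\mathbb E\|(L_j^2-2L_jL_j'+L_j'^2)U'_su\|^2\big)^{1/2}ds. \tag{4}$$

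We shall exploit the familiar fact that position measurement and a white-noise force produce the same master equation. Let $R_t[B]\psi$ solve

$$d\phi=(-iH-\tfrac12|q|^2)\phi\,dt+iq\phi\cdot dB,$$

with $B$ a Wiener process. This evolution preserves inner products pathwise. If $\tilde R$ belongs to another Hamiltonian $\tilde H$, then

$$\|\tilde R_tu-R_tu\|\le\int_0^t\|(\tilde H-H)R_su\|\,ds. \tag{5}$$

Let $\mathcal F$ be the Fourier–Wiener transform, the unitary operator that multiplies the $n$th Wiener chaos by $i^n$.

**Lemma 1.** We have $R_t\psi=\mathcal FU_t\psi$. For real $f\in L^2([0,t];\mathbb R^d)$ and $\tilde f(s)=\int_0^sf$,

$$\mathbb E\big[e^{i\int f\cdot dY}\langle U_t\psi',U_t\psi\rangle\big]=e^{-\|f\|^2/2}\,\mathbb E\big\langle R_t[B-\tilde f]\psi',R_t[B+\tilde f]\psi\big\rangle. \tag{6}$$

*Proof.* For continuous complex $b$ let $\mathcal E(b)=\exp(\int b\cdot dY-\frac12\int b\cdot b)$. The vector $\mathbb E[\mathcal E(b)U_t\psi]$ solves $\dot u=(-iH-\frac12|q|^2+b\cdot q)u$. The solution is unique, since the real part of the generator is at most $|b|^2/2$. The vector $\mathbb E[\mathcal E(b)R_t\psi]$ solves the same equation with $ib$ in place of $b$. The exponentials are total and $\mathbb E[\mathcal E(b)\mathcal F\Phi]=\mathbb E[\mathcal E(ib)\Phi]$, so the first claim follows.

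Identity (6) holds for any two square-integrable functionals and their transforms. For $\mathcal E(b')$ and $\mathcal E(b)$ with real $b,b'$, both sides equal $\exp\int(-\frac12|f|^2+if\cdot(b+b')+b\cdot b')$. Both sides are continuous in $L^2$, the right one by Cauchy–Schwarz and the Cameron–Martin formula. ∎

### B. No guess is ever excluded

**Proposition 1.** All the laws $\mathbb P_\psi$ of the infinite record have the same null sets.

*Proof.* We first show that the support $\mathcal K$ of

$$\mathbb E|U_1\psi\rangle\langle U_1\psi|=\mathbb E|R_1\psi\rangle\langle R_1\psi|$$

is the whole space. Let $s(t)$ be a smooth curve vanishing for $t\le1-\eta$, with $s(1)=a$ and $\dot s(1)=b$, and bounded uniformly in $\eta$. By Cameron–Martin, $R_1[B+\dot s]\psi\in\mathcal K$ almost surely.

Pass to the frame moving along $s$. Up to a phase, this vector equals $e^{i(b\cdot q-a\cdot p)}\tilde R_1[B]\psi$, where $\tilde R$ has potential $V(q+s(t))$. By (5) and density, $\tilde R_1\psi\to R_1\psi$ as $\eta\to0$. Hence, almost surely, $\mathcal K$ contains $e^{i(b\cdot q-a\cdot p)}R_1\psi$ for all rational $a,b$. These vectors are total, because the Weyl operators act irreducibly.

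Next write $\mathbb P_\psi(A)=\langle\psi,M(A)\psi\rangle$, with $M$ a positive operator valued measure. Let $\nu$ be a probability measure with the same null sets as $M$. Naimark's dilation and the spectral theorem give an isometry $\mathcal J$ into $L^2(\nu;\ell^2)$ with $\mathbb P_\psi=\|\mathcal J\psi\|^2\nu$. Split the record into its increments before and after time 1. The Markov property gives

$$\mathbb P_\psi=\|\mathcal JU_1\psi\|^2\;\mathbb Q\otimes\nu .$$

It suffices to show that $\mathcal JU_1\psi\neq0$ almost everywhere.

Expand the record on $[0,1]$ in independent standard Gaussians $\eta_1,\eta_2,\dots$. The transform $\mathcal F$ factorizes over them. After multiplication by $e^{-\eta_n^2/4}$, its $n$th factor is the ordinary Fourier transform, up to a scaling. Since $\|\mathcal FU_1\psi\|=1$ pathwise, the Fourier transform of $e^{-\eta_n^2/4}\mathcal JU_1\psi$ in $\eta_n$ has Gaussian decay in the $L^2$ norm of the other variables.

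By Fubini and Paley–Wiener, $\mathcal JU_1\psi$ is entire in $\eta_n$ for almost all values of the other variables. It therefore vanishes for all $\eta_n$ or for almost none. Up to null sets, its zero set thus depends on no $\eta_n$. By Kolmogorov's zero–one law it is an event $A$ of the later record alone. Then $\mathbb E\langle U_1\psi,M(A)U_1\psi\rangle=0$, and the first part of the proof gives $M(A)=0$. ∎

Under $\mathbb P_\psi$, the likelihood ratio $\|U_t\psi^e\|^2/\|U_t\psi\|^2$ consequently never vanishes and has a limit in $(0,\infty)$. So the estimate is always defined, and the second factor in (2) is almost surely bounded.

Let $\Pi$ contain $\psi$ and $\psi^e$. By the Markov property and $\kappa\le1$, the first factor in (2) is a nonnegative $\mathbb P_\psi$-supermartingale with mean at most $\kappa_t(\Pi)$. We conclude:

- If $\kappa_t(\Pi)\to0$, then $F_t\to1$ almost surely.
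- If $\kappa_t(\Pi)\le Ce^{-\lambda t/2}$, the maximal inequality and Borel–Cantelli give the bound of Theorem 1.

Finally,

$$|\Delta(u,v)-\Delta(u',v')|\le\|u-u'\|\|v\|+\|u'\|\|v-v'\| . \tag{7}$$

Hence $\kappa_t$ is continuous in $\Pi$, uniformly in $t$, and we may assume that $e_1,e_2$ are Schwartz functions.

### C. Contraction of areas

Let $G_t$ be the Gram matrix of $U_te_1,U_te_2$, and let $m_t=\frac12\operatorname{tr}G_t$. We identify a plane with its projector. For the initial state $\Pi/2$, the record has law $\mathbb P_\Pi=m_t\mathbb Q$ up to time $t$, and the conditional state is

$$\rho_t=\frac1{2m_t}\sum_i|U_te_i\rangle\langle U_te_i|.$$

Let $\Pi_t$ be its support and put $\delta_t=\sqrt{\det G_t}/m_t\in[0,1]$. Then

$$\kappa_t(\Pi)=\mathbb E_\Pi\delta_t,\qquad\kappa_{t+s}(\Pi)=\mathbb E_\Pi[\delta_t\,\kappa_s(\Pi_t)],\qquad\rho_t\ge\tfrac14\delta_t^2\,\Pi_t . \tag{8}$$

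If $L$ depends on time, $\kappa_s$ refers here to the interval $[t,t+s]$.

Write $G^\circ$ for the traceless part of a $2\times2$ matrix. Call $\Pi$ *$\sigma$-localized* if $\operatorname{tr}\Pi|Z-z|^2\le\sigma$ for some point $z$. Put $v_t(A)=(\mathbb E_\Pi\operatorname{Var}_{\rho_t}A)^{1/2}$, with the variance summed over components.

**Lemma 2.**

(i) For any functional $\Phi$ of the record with $|\Phi|\le1$, we have $1-\kappa_t(\Pi)\ge\frac12\|\mathbb E[\Phi G_t]^\circ\|^2$.

(ii) For each $\sigma$ there are $c,C$ such that every $\sigma$-localized plane satisfies $\|(\langle e_i,e^{ik\cdot q}e_j\rangle)^\circ\|\ge c$ for some $|k|\le C$.

(iii) Suppose that $v_T(Z)^2\le\sigma$ for every initial plane. Suppose also that a subsequent time interval has $\kappa\le1-c$ on $32\sigma$-localized planes. Then the combined interval has $\kappa\le1-\frac12\min(c,\frac12)$ on all planes.

*Proof.* (i) The eigenvalues of $G_t$ are $m_t\pm\|G_t^\circ\|$, so $\sqrt{\det G_t}\le m_t-\|G_t^\circ\|^2/(2m_t)$. Now use $\mathbb Em_t=1$ and Cauchy–Schwarz.

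(ii) A phase space translation changes the matrix only by a phase, so take $z=0$. The admissible orthonormal pairs then form a compact set. If the claim failed, some limit pair would have a scalar matrix for every $k$. Fourier inversion gives $|e_1|=|e_2|$ and $\bar e_1e_2=0$ almost everywhere, which is impossible.

(iii) With probability at least $\frac12$ we have $\operatorname{Var}_{\rho_T}Z\le2\sigma$. On this event either $\delta_T\le\frac12$, or $\Pi_T\le16\rho_T$ is $32\sigma$-localized. Apply (8). ∎

To localize, we use the standard filtering device of comparing the conditional mean with a cruder estimator.

**Lemma 3.** Let $a(t)\in\mathbb R^{2d}$ and $f(t)\in\mathbb R^d$ be deterministic, with $a(0)=0$. Put $\Gamma_t=\dot a\cdot Z+i[H,a\cdot Z]-2f\cdot L$. If $L$ is affine in $Z$, then

$$v_t(a(t)\cdot Z)\le\Big(\int_0^tn\,ds\Big)^{1/2}+\int_0^tv_s(\Gamma_s)\,ds,\qquad n=|f|^2+\sum_j|[L_j,a\cdot Z]|^2 .$$

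*Proof.* Let

$$D_t=a(t)\cdot Z-\int_0^tf\cdot dY-\int_0^t\langle\Gamma_s\rangle\,ds,\qquad e(t)^2=\mathbb E_\Pi\langle D_t^2\rangle .$$

Then $e(0)=0$ and $v_t(a\cdot Z)\le e(t)$. Itô's formula gives

$$\frac{d}{dt}e^2=\mathbb E_\Pi\big\langle\{D_t,\Gamma_t-\langle\Gamma_t\rangle\}\big\rangle+n\le2e\,v_t(\Gamma_t)+n,$$

where the braces denote the anticommutator. Integration proves the claim. ∎

For $L=q$, choose $a\cdot Z=\beta\cdot p-\dot\beta\cdot q$ and $f=-\ddot\beta/2$. Then $\Gamma=-\beta\cdot\nabla V$ and $n=|\ddot\beta|^2/4+|\beta|^2$. Take $\beta$ to be $C^1$, zero before $t-\tau$, and cubic on $[t-\tau,t]$ with prescribed $\beta(t)$ and $\dot\beta(t)$. For $\tau\le\min(t,1)$ this gives

$$v_t(q)+\tau v_t(p)\le C\tau^{-1/2}+C\tau\int_{t-\tau}^tv_s(\nabla V)\,ds, \tag{9}$$

where $C$ depends only on $d$.

### D. Proof of Theorem 1

We verify the hypotheses of Lemma 2(iii).

Since $\nabla V$ is Lipschitz, $v_s(\nabla V)\le Kv_s(q)$. By (9) with $\tau=t$, the finite number $v_*=\sup_{t\le T}t^{1/2}v_t(q)$ satisfies $v_*\le C+2CKT^2v_*$. For small $T=T(d,K)$ this bounds $v_*$. Then (9) bounds $v_T(Z)$, independently of the plane.

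Now let $\Pi$ be $\sigma$-localized at $z$, and let $\bar z(t)=(\bar q,\bar p)$ be the classical orbit from $z$. The derivative of $\mathbb E\||Z-\bar z(t)|R_te_i\|^2$ is at most $1+K$ times this quantity, plus $d$. The quantity is therefore bounded for $t\le1$.

Take $k$ from Lemma 2(ii) and put $f=k/(2\tau)$ on $[0,\tau]$. The vector $e^{\mp i\tilde f(t)\cdot q}R_t[B\pm\tilde f]e_i$ solves the random force equation with $p$ replaced by $p\pm\tilde f$. Apart from a deterministic scalar, its Hamiltonian differs from $H$ by $\pm\tilde f\cdot(p-\bar p)$. Hence (5) gives

$$R_\tau[B\pm\tilde f]e_i=e^{i\vartheta_\pm}e^{\pm ik\cdot q/2}R_\tau[B]e_i+O(\tau)$$

in mean square, with deterministic phases independent of $i$. The same moment bound shows that $\mathbb E\langle R_te_i,e^{ik\cdot(q-\bar q(t))}R_te_j\rangle$ has a bounded time derivative. Thus (6) yields

$$e^{|k|^2/(8\tau)}\,\mathbb E\big[e^{i\int f\cdot dY}G_\tau\big]=e^{i\vartheta}\big(\langle e_i,e^{ik\cdot q}e_j\rangle\big)+O(\tau).$$

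The error constant depends only on $d,K,\sigma$. Fix $\tau$ small enough that the traceless part of the right side has norm at least $c/2$. Lemma 2(i) then bounds $\kappa_\tau(\Pi)$ away from 1.

By Lemma 2(iii), $\sup_\Pi\kappa_{T+\tau}(\Pi)<1$. Iterating (8) gives $\kappa_t\le Ce^{-\lambda t/2}$, which proves the theorem. ∎

### E. Linear observables

The next lemma is needed for Theorem 2.

**Lemma 4.** Let $H=0$ and $L_t=y_t+\ell_tZ$, with $y_t\in\mathbb R^d$ and real matrices $\|\ell_t\|\le C_0$. Suppose that $\int\ell_t^{\mathsf T}\ell_t\,dt\ge c_0>0$ on each of two consecutive intervals of length $T$. Then $\kappa\le1-c$ on their union for all planes, with $c$ depending only on $d,c_0,C_0,T$.

*Proof.* On either interval, every $a\in\mathbb R^{2d}$ can be written as $\int2\ell^{\mathsf T}f$ with $\|f\|\le C|a|$. On the first interval apply Lemma 3 with $\dot a=2\ell^{\mathsf T}f$. Then $\Gamma$ is scalar, so $v_T(Z)\le C$.

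Relabel the second interval as $[0,T]$, and take a localized plane with $k$ as in Lemma 2(ii). Choose $f$ such that $\zeta(t)=\int_t^T2\ell^{\mathsf T}f$ satisfies $\zeta(0)\cdot Z=k\cdot q$. By Itô's formula, the matrix

$$N_{ij}(t)=\mathbb E\big[e^{i\int_0^tf\cdot dY}\langle U_te_i,e^{i\zeta(t)\cdot Z}U_te_j\rangle\big]$$

obeys

$$\dot N=\Big(2if\cdot y-\tfrac12|f|^2-\tfrac12\sum_j|[L_j,\zeta\cdot Z]|^2\Big)N.$$

Hence $\|N(T)^\circ\|\ge c\|N(0)^\circ\|$. Since $\zeta(T)=0$, Lemma 2 completes the proof. ∎

## V. The semiclassical method

In a quartic potential, the curvature felt by the particle grows as it heats up, so the preceding argument loses its uniformity. We show instead that areas still contract at high energy near most classical tori, and that the particle keeps visiting these tori. We use the standard Weyl calculus [13].

### A. Regular points

For large $\omega$ put

$$\epsilon=\omega^{-1},\qquad h=\omega^{-3},\qquad\hat w=(x,\xi)=(q/\omega,\;p/\omega^2).$$

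Then $[x_j,\xi_j]=ih$. Let $\operatorname{Op}$ be the corresponding Weyl quantization, and let $V_n$ be the homogeneous part of $V$ of degree $n$. We have $H=\omega^4\operatorname{Op}(H_\epsilon)$, where

$$H_\epsilon=H_0+\epsilon V_3(x)+O(\epsilon^2),\qquad H_0=\tfrac12|\xi|^2+V_4(x).$$

In physical time the classical flow $\Phi_t$ is generated by $\omega H_\epsilon$. A quantity is *negligible* if it is $O(\omega^{-N})$ for every $N$.

Call a point *regular* if it lies on an invariant torus of $H_0$ near which the following hold:

- There are action–angle variables with $H_0=E(I)$ and $E''$ invertible.
- The equation $E'(I)\cdot\partial_\theta\varphi=V_3$ has a smooth solution $\varphi$.

Regular points form an open set.

**Lemma 5.** For every $x\ne0$, the point $(x,\xi)$ is regular for almost every $\xi$.

*Proof.* In case (b), $E=\sum_j c_jI_j^{4/3}$ wherever all $(x_j,\xi_j)\neq0$. Each $x_j^3$ has zero mean in $\theta_j$, so $\varphi$ is found by integration.

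In case (a), use the radial action and the angular momentum $I_2=x\wedge\xi$. Put $s=I_2/H_0^{3/4}$. Away from radial and circular orbits, the frequencies have the form $H_0^{1/4}\Omega(s)\,(1,\varrho(s))$, with analytic $\varrho$ and $\Omega>0$. The modulus $|\varrho|$ tends to $1/2$ at radial orbits and to $1/\sqrt6$ at circular ones [14, §8], so $\varrho$ is not constant.

Outside a countable set of values of $s$ we therefore have $\varrho'\ne0$ and $3\varrho\notin\mathbb Z$. The first property makes $E''$ invertible. A cubic form contains only the angular harmonics $j=\pm1,\pm3$. By the second property, the divisors $n+j\varrho$, $n\in\mathbb Z$, are locally bounded away from zero, and Fourier series give $\varphi$. For fixed $x\neq0$, each level set of $s$ is a null set of $\xi$. ∎

### B. Contraction near a regular point

**Proposition 2.** Let $w_*$ be regular. Let $\omega\to\infty$ along a sequence, and let $\Pi_\omega$ be planes with $\operatorname{tr}\Pi_\omega|\hat w-w_*|^2\to0$. Then $\limsup\kappa_3(\Pi_\omega)<1$.

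*Proof.* **Step 1: the classical motion.** Measure $\theta$ and $I$ from their values at $w_*$. Composing these coordinates with the Hamiltonian flow of $\pm\varphi$ for time $\epsilon$ removes the cubic term:

$$H_\epsilon=E(I)+\epsilon^2\mathcal R(\theta,I;\epsilon),$$

with $\mathcal R$ smooth uniformly in $\epsilon$. In the new coordinates define the tubes $\mathcal N_r=\{|I|\le r\}$ and the boxes $\mathcal B_r=\{|\theta|\le r,\ |I|\le r\}$. We shall fix small $r$ and $T\le1$, independent of $\omega$, with the coordinates defined on $\mathcal N_{10r}$.

With $J=\omega I$, the equations of motion read

$$\dot\theta=\omega E'(\epsilon J)+\epsilon\,\partial_I\mathcal R,\qquad\dot J=-\partial_\theta\mathcal R. \tag{10}$$

All derivatives of order $\ge1$ of this vector field in $(\theta,J)$ are bounded uniformly in $\omega$. The same is then true of $\Phi_t$ for $|t|\le3$.

Introduce $z=\omega(\theta,J)=(\omega\theta,\omega^2I)$. Let $\mathsf q_t(z)=\omega\,x\circ\Phi_t$ be the classical position at time $t$. We have just shown that

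$$|\partial_z^\alpha\mathsf q_t|\le C_\alpha\,\omega^{1-|\alpha|}. \tag{11}$$

We claim that for $z,z'\in\mathcal B_r$ and $n=1,2$,

$$\int_0^T|\mathsf q_t(z)-\mathsf q_t(z')|^2dt\ge c\min(|z-z'|^2,\omega),\qquad\int_{nT}^{(n+1)T}\nabla\mathsf q_t(z)^{\mathsf T}\nabla\mathsf q_t(z)\,dt\ge c. \tag{12}$$

Let $\delta$ denote the difference between the two orbits. Put $\tau=\min(T,2r/|\delta J_0|)$ and $D=|\delta\theta_0|+\tau|\delta J_0|$. Then $\tau\ge1/\omega$ and $D\le4r$. By (10) and Gronwall's inequality,

$$|\delta\theta(t)-\delta\theta_0-tE''(0)\delta J_0|\le C(r+T+\epsilon)D,\qquad t\le\tau .$$

For small $r$ and $T$ it follows that $|\delta\theta(t)|\le1$. Since $E''(0)$ is invertible, it also follows that $\int_0^\tau|\delta\theta|^2\ge c\tau D^2$.

In the fast time $\omega t$, Newton's equation gives $\delta x'=\delta\xi$ and $|\delta x''|\le C|\delta x|$. Interpolation on fast-time intervals of length between 1 and 2 gives $\int_0^\tau|\delta\xi|^2\le C\int_0^\tau|\delta x|^2$. Also $|\delta\theta|\le C(|\delta x|+|\delta\xi|)$. Therefore

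$$\int_0^\tau|\delta\mathsf q_t|^2dt\ge c\,\omega^2\tau D^2 .$$

This is at least $c|z-z'|^2$ if $\tau=T$. Otherwise $D\ge2r$, and it is at least $c\,\omega$. This proves the first part of (12).

The second part follows from the same argument for the linearized flow, started at $nT$ with $\tau=T$, because the derivative of $\Phi_{nT}$ in $(\theta,J)$ has a bounded inverse.

**Step 2: the Heisenberg position.** This step is a variant of the long-time Egorov theorem of Bouzouina and Robert [15]. Let $\mathcal S$ be the class of symbols supported in $\mathcal N_{9r}$ with uniformly bounded derivatives in $(\theta,J)$. A derivative in $(x,\xi)$ costs at most $\omega=h^{-1/3}$ on $\mathcal S$. So the symbolic calculus and the Calderón–Vaillancourt bound apply.

Since $V$ has degree four, we have exactly

$$i[H,\operatorname{Op}(a)]=\operatorname{Op}\big(\omega\{H_\epsilon,a\}+\omega h^2\mathcal Da\big),$$

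with a Poisson bracket and a differential operator $\mathcal D$ of order three. The operator $\omega h^2\mathcal D$ maps $\mathcal S$ into $\omega^{-2}\mathcal S$. The flow preserves the derivative bounds and changes $I$ by $O(\epsilon)$. For $a\in\mathcal S$ supported in $\mathcal N_{8r}$, define

$$a_t^{(0)}=a\circ\Phi_t,\qquad a^{(j)}_t=\int_0^t(\omega h^2\mathcal Da_s^{(j-1)})\circ\Phi_{t-s}\,ds\in\omega^{-2j}\mathcal S .$$

By Duhamel's formula, $e^{itH}\operatorname{Op}(a)e^{-itH}$ has the asymptotic symbol $\sum_ja_t^{(j)}$, up to a negligible operator, uniformly for $t\le3$.

For small $r$, the chart $(\theta,I)\mapsto(x,\xi)$ on $\mathcal B_{4r}$ extends to a compactly supported Hamiltonian diffeomorphism of $\mathbb R^{2d}$. For $\epsilon=0$ this is the extension-after-restriction principle [16]; we then compose with the flow of a cut-off $\varphi$. Let $\mathcal U$ be the unitary generated by the quantized Hamiltonian of this diffeomorphism.

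The same Duhamel iteration shows that conjugation by $\mathcal U$ composes symbols with the diffeomorphism. The corrections are $h^{2j}$ times differential operators of order $\le3j$, so on our symbols they have size $\omega^{-3j}$. In the new representation, $Z=(\omega\theta,\omega^2I)$ is a canonical pair with Planck constant $\omega^3h=1$. For the rest of this proof, $Z$ and $\Lambda_z$ refer to this pair.

Let $\chi$ be a cutoff equal to 1 on $\mathcal N_{7r}$ and supported in $\mathcal N_{8r}$. Take the asymptotic symbol of

$$\omega\,\mathcal U^*e^{itH}\operatorname{Op}(\chi x)e^{-itH}\mathcal U$$

and multiply it by a cutoff equal to 1 on $\mathcal B_{3r}$ and supported in $\mathcal B_{4r}$. Call the resulting real symbol $\mathsf L_t(z)$, and its quantization $L_t$. It satisfies (11) on all of $\mathbb R^{2d}$. On $\mathcal B_{3r}$, the difference $\mathsf L_t-\mathsf q_t$ satisfies (11) with an extra factor $\omega^{-2}$. Hence (12) holds for $\mathsf L_t$ too.

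Let $U'_t$ solve (1) with $H=0$ and observables $L_t$. By (3) and (11), uniformly in $\omega$ and $z$,

$$\mathbb E\|\Lambda_z^mU'_tu\|^2\le C_m\|\Lambda_z^mu\|^2,\qquad t\le3. \tag{13}$$

The true evolution in the interaction picture, $\tilde U_t=\mathcal U^*e^{itH}U_t\mathcal U$, solves (1) with $H=0$ and observables $\tilde q_t=\mathcal U^*e^{itH}qe^{-itH}\mathcal U$. We claim that for every $N$ there is $m$ with

$$\|(\tilde q_{t,j}^{\,n}-L_{t,j}^n)u\|\le C\omega^{-N}\|\Lambda_z^mu\|,\qquad n=1,2,\quad z\in\mathcal B_r. \tag{14}$$

In the variable $z$, the box $\mathcal B_r$ has distance at least $r\omega$ from the complement of $\mathcal B_{2r}$. So, up to errors of the size allowed in (14), $u$ is microlocalized in $\mathcal B_{2r}$. Let $\chi'$ be a cutoff equal to 1 on $\mathcal N_{5r}$ and supported in $\mathcal N_{6r}$, and put $v=e^{-itH}\mathcal Uu$. The expansions above show that $(1-\operatorname{Op}\chi')v$ is such an error.

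Energy conservation gives $\||q|^4v\|\le\omega^C\|\Lambda_z^mu\|$. By interpolation, the error stays of the allowed size after multiplication by $|q|^2$. On $\operatorname{Op}(\chi')v$ we may replace $q$ by $\omega\operatorname{Op}(\chi x)$. The last cutoff in the definition of $\mathsf L_t$ equals 1 where $u$ is microlocalized. This proves (14).

**Step 3: the record selects a small region.** We use the frame of [17]. Choose a real $g\in C_c^\infty((-\pi,\pi)^d)$ with $\sum_{n\in\mathbb Z^d}g(X-n)^2=1$. For $z=(n,k)\in\mathbb Z^{2d}$ put $g_z(X)=g(X-n)e^{ik\cdot X}$. These are unit vectors with $\|\Lambda_z^mg_z\|\le C_m$, and Fourier series give $u=(2\pi)^{-d}\sum_z\langle g_z,u\rangle g_z$.

Let $\mathcal G$ be the set of lattice points in $\mathcal B_r$; it has at most $\omega^C$ elements. Let $e_1,e_2$ be an orthonormal basis of $\Pi_\omega$. By hypothesis, $\mathcal U^*e_i$ is microlocalized in $\mathcal B_{r/2}$ up to $o(1)$. Hence

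$$\mathcal U^*e_i=u_i+o(1),\qquad u_i=\sum_{z\in\mathcal G}a_{i,z}g_z,\qquad|a_{i,z}|\le C.$$

By (4), (13) and (14), $\mathbb E\|(\tilde U_t-U_t')g_z\|^2$ is negligible for $z\in\mathcal G$. Therefore (7) gives

$$\kappa_{3T}(\Pi_\omega)=\mathbb E\,\Delta(U'_{3T}u_1,U'_{3T}u_2)+o(1). \tag{15}$$

Put $\phi_z=U'_Tg_z$, and let $\langle L\rangle_t^z$ be the conditional mean of $L_t$ for the initial state $g_z$. By (11),

$$|\langle L\rangle_t^z-\mathsf L_t(z)|^2\le C\langle\Lambda_z\rangle_t^z .$$

By (13) and Markov's inequality, the event

$$A_z=\Big\{\int_0^T|\langle L\rangle^z_t-\mathsf L_t(z)|^2dt>\omega^{1/10}\Big\}$$

has negligible $\mathbb P_{g_z}$-probability.

Itô's formula gives $\|U_t'g_z\|=\exp(\int\langle L\rangle^z\cdot dY-\int|\langle L\rangle^z|^2ds)$. It follows that

$$\|U_t'g_z\|\,\|U_t'g_{z'}\|\exp\Big(\tfrac12\int_0^t|\langle L\rangle^z_s-\langle L\rangle^{z'}_s|^2ds\Big)$$

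is a positive local martingale under $\mathbb Q$, so its mean is at most 1.

Suppose $z,z'\in\mathcal G$ and $|z-z'|>\omega^{1/10}$. Outside $A_z\cup A_{z'}$, the exponent at $t=T$ is at least $c\,\omega^{1/5}$, by (12). On $A_z$, Cauchy–Schwarz gives $\mathbb E[1_{A_z}\|\phi_z\|\|\phi_{z'}\|]\le\mathbb P_{g_z}(A_z)^{1/2}$, and likewise on $A_{z'}$. Thus $\mathbb E\|\phi_z\|\|\phi_{z'}\|$ is negligible.

Let $\hat z$ maximize $\|\phi_z\|$ over $\mathcal G$. It depends only on the record up to time $T$. Since $\|\phi_z\|^2\le\|\phi_z\|\|\phi_{\hat z}\|$, the terms with $|z-\hat z|>\omega^{1/10}$ contribute negligibly to $U_T'u_i$ in mean square.

Let $\pi_z$ be the spectral projector onto $\{\Lambda_z\le\omega^{2/5}\}$. The remaining terms satisfy

$$\|(1-\pi_{\hat z})\phi_z\|\le C_m\omega^{-m/5}\|\Lambda_z^m\phi_z\| .$$

With (13), we conclude that

$$\mathbb E\|(1-\pi_{\hat z})U'_Tu_i\|^2\ \text{ is negligible.} \tag{16}$$

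**Step 4: linearization.** Fix $z\in\mathcal G$. On $[T,3T]$ compare $L_t$ with

$$L_t^0=y_t+\nabla\mathsf L_t(z)(Z-z),\qquad y_t=\mathsf L_t(z).$$

By (11), the symbol of $L-L^0$ and all its derivatives are $O(\omega^{-1}(1+|Z-z|^2))$. For each component,

$$L^2-2LL^0+(L^0)^2=(L-y)(L-L^0)-(L-L^0)(L^0-y).$$

Applied to a vector $u$, this operator gives a vector of norm at most $C\omega^{-1}\|\Lambda_z^2u\|$. For unit initial vectors in the range of $\pi_z$, (3) and (4) bound the mean square difference of the two evolutions by $C\omega^{-1/5}$.

By (11) and (12), Lemma 4 applies to $L^0$, with constants independent of $\omega$ and $z$. So on $[T,3T]$ the evolution $U'$ has $\kappa\le1-c+o(1)$, uniformly over planes in the range of $\pi_z$. Combining this with (7), (15), (16) and the Markov property gives

$$\kappa_3(\Pi_\omega)\le\kappa_{3T}(\Pi_\omega)\le1-c+o(1).\qquad∎$$

### C. Proof of Theorem 2

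Fix a Schwartz plane $\Pi$. By Lemma 1, the unconditional state is

$$\bar\rho_t=\mathbb E_\Pi\rho_t=\tfrac12\mathbb E[R_t\Pi R_t^*].$$

**Concentration.** Put $\Lambda=H+\text{const}\ge1$. Then

$$\frac d{dt}\operatorname{tr}\bar\rho_t\Lambda=\frac d2,\qquad\frac d{dt}\operatorname{tr}\bar\rho_t\Lambda^2=\operatorname{tr}\bar\rho_t\,(d\,\Lambda+|p|^2).$$

We have $|p|^2\le C\Lambda$ and $|q|^8\le C\Lambda^2$. For $t\le2\omega^4$ it follows that $\operatorname{tr}\bar\rho_t|\hat w|^2\le C$ and $v_t(\nabla V)\le C\omega^3$. Taking $\tau=\omega^{-6/5}$ in (9) gives

$$v_t(\hat w)\le C\omega^{-1/5},\qquad\omega^4\le t\le2\omega^4. \tag{17}$$

Draw $t$ uniformly from this interval, and let $\mu_\omega$ be the law of $\operatorname{tr}\rho_t\hat w$. These laws are tight. Let $\bar\rho^{\,\omega}$ be the average of $\bar\rho_t$ over the interval. By (17),

$$\operatorname{tr}\bar\rho^{\,\omega}\operatorname{Op}(a)-\int a\,d\mu_\omega\to0\qquad\text{for }a\in C_c^\infty. \tag{18}$$

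**Smoothness in momentum.** Let $S(t)$ be the von Neumann entropy of $\bar\rho_t$. Since $\operatorname{tr}\bar\rho_t(|q|^2+|p|^2)\le C(1+t)$, the Gibbs variational inequality gives $S(t)\le C\log(2+t)$.

The state $\bar\rho_{t+s}$ is the average of the states $R_s\bar\rho_tR_s^*$, each of entropy $S(t)$. Hence $S(t+s)-S(t)$ is their mean relative entropy with respect to $\bar\rho_{t+s}$. The quantum Pinsker inequality [18] gives

$$S(t+s)-S(t)\ge\tfrac12\,\mathbb E\|R_s\bar\rho_tR_s^*-\bar\rho_{t+s}\|_1^2 .$$

For fixed $t$, the operator inside the norm is $i[B_s\cdot q,\bar\rho_t]+O(s)$ in mean square. So $S$ is nondecreasing, and $\dot S\ge\frac12\|[q_j,\bar\rho_t]\|_1^2$ almost everywhere.

By the logarithmic bound, $S(2^{n+1})-S(2^n)\le C$ for infinitely many $n$. Let $\omega^4=2^n$ run through such values. Cauchy–Schwarz gives $\|[q_j,\bar\rho^{\,\omega}]\|_1\le C\omega^{-2}$. Conjugation by $e^{i\omega^2b\cdot q}$, which translates $\xi$ by $b$, therefore changes $\bar\rho^{\,\omega}$ by at most $C|b|$ in trace norm.

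Pass to a subsequence with $\mu_\omega\to\mu$ weakly. By (18) and $\|\operatorname{Op}(a)\|\to\sup|a|$, translating $\xi$ by $b$ changes $\mu$ by at most $C|b|$ in total variation. Averaging over small $b$ and using Fubini shows that $\mu$ vanishes on every Borel set whose $\xi$-sections are all Lebesgue null.

**Invariance.** For $a\in C_c^\infty$,

$$\frac d{dt}\operatorname{tr}\bar\rho_t\operatorname{Op}(a)=\omega\operatorname{tr}\bar\rho_t\operatorname{Op}(\{H_0,a\})+O(1).$$

Averaging in time gives $\int\{H_0,a\}\,d\mu=0$. So $\mu$ is invariant under the flow of $H_0$. Every orbit other than the origin spends zero time in $\{x=0\}$, and the origin is $\mu$-null by the preceding paragraph. Hence $\mu\{x=0\}=0$. By Lemma 5, $\mu$ is carried by the regular points.

**Conclusion.** Suppose that $\kappa_t(\Pi)$ decreases to $2\eta>0$. By (8), $\mathbb P_\Pi(\delta_t\ge\eta)\ge\eta$ for all $t$, while

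$$\mathbb E_\Pi\big[\delta_t(1-\kappa_3(\Pi_t))\big]=\kappa_t(\Pi)-\kappa_{t+3}(\Pi)\to0. \tag{19}$$

Choose an open set $O$ with $\mu(O)>1-\eta/2$ whose closure is a compact set of regular points. For large $\omega$ in our subsequence, the event $\{\delta_t\ge\eta,\ \operatorname{tr}\rho_t\hat w\in O\}$ has probability at least $\eta/2$.

By (17) and (19), for each such $\omega$ we can pick a time and a record in this event so that $\operatorname{Var}_{\rho_t}\hat w\to0$ and $\kappa_3(\Pi_t)\to1$. Along a further subsequence, the means converge to a regular point $w_*$. Since $\Pi_t\le4\eta^{-2}\rho_t$, the chosen planes satisfy the hypothesis of Proposition 2. This is a contradiction.

Thus $\kappa_t(\Pi)\to0$, and Sec. IV B gives $F_t\to1$ almost surely. ∎

## VI. Summary

A continuous position record determines the current wave function asymptotically, whatever the initial state, the initial guess and the measurement strength. We proved this with a uniform exponential rate for smooth potentials of bounded curvature. We also proved it for a class of quartic potentials that contains all three examples of [2].

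The results concern the continuous limit, with efficient detection of all coordinates. The rate in Theorem 1 is not computed, and Theorem 2 gives no rate. Its proof allows chaos at any finite energy but uses the integrability of the leading quartic part. Potentials whose leading part is itself chaotic remain open.
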